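\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\newtheorem{corollarys}[lemmas]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[lemmas]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[lemmas]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\Cab}{\mathbf{C}_{\mathrm{ab}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
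\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eA}{{}^e\!\mathcal{A}}
\newcommand{\eD}{{}^e\!D^b(\mathcal{A})}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Qch}{\mathsf{Qch}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Inj}{\mathsf{Inj}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}

\title[Dense functors and Hochschild cohomology]{Dense functors and the Hochschild cohomology of abelian categories and ringed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hochschild cohomology, abelian categories, dense DG-functors}

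\begin{document}

\begin{abstract}
We give a short proof of the comparison theorem of Lowen and Van den Bergh. This theorem identifies the Hochschild complex of an abelian category with the one defined by Keller for exact categories and, for modules over diagrams and schemes, with those of Gerstenhaber--Schack and Swan. We deduce it from one principle: restriction along a dense DG-functor, full or not, preserves Hochschild cohomology. The same principle yields the Mayer--Vietoris sequence and the Hochschild cohomology of constantly ringed spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over a commutative ring $k$, which is arbitrary unless we say otherwise. Categories and functors are $k$-linear.

\medskip

With deformation theory in mind, Lowen and Van den Bergh \cite{LV1} attached to a small abelian category $\cA$ and to a ringed space $(X,\cO)$ the complexes
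\[
\Cab(\cA)=\CC(\Inj\Ind\cA),\qquad \CC(X)=\Cab(\Mod X).
\]
Here $\CC(-)$ is the Hochschild complex in its derived (Shukla) form, $\cO$ need not be commutative, and $\Mod X$ consists of the sheaves of right modules. Their main result is that these complexes agree with the other Hochschild complexes in use. The purpose of this paper is to simplify its proof.

To state the result we need some notation. Let $\eD$ be the DG-category of bounded below complexes in $\Inj\Ind\cA$ whose cohomology is bounded and lies in $\cA$, and let $\eA$ be its full subcategory of injective resolutions of objects of $\cA$. Keller's complex $\CC_{\mathrm{ex}}(\cA)$ is the Hochschild complex of a DG-quotient of the bounded complexes over $\cA$ by the acyclic ones \cite{Ke2}. A presheaf of algebras $\cO$ on a poset $\cP$ gives a linear category $\fu(\cP)$ with object set $\cP$ and
\[
\fu(\cP)(U,V)=\begin{cases}\cO(U)&\text{if $U\le V$,}\\ 0&\text{otherwise.}\end{cases}
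\]
Its right modules are the presheaves of right $\cO$-modules. A set $\cP$ of opens of $X$ is a \emph{directed cover} if $\cP_x=\{U\in\cP\mid x\in U\}$ is non-empty and downward directed for each $x\in X$. Examples are bases, and covers closed under intersection. We write $\cong$ for isomorphism in the homotopy category of $B_\infty$-algebras and $\simeq$ for isomorphism in $D(k)$.

\begin{theorem}[Lowen--Van den Bergh]\label{main}\leavevmode
\begin{enumerate}
\item For a small abelian category $\cA$ we have
\[
\Cab(\cA)\cong\CC(\eA)\cong\CC(\eD)\cong\CC_{\mathrm{ex}}(\cA).
\]
\item We have $\Cab(\cA)\cong\CC(\Inj\cA)$ if $\cA$ has enough injectives, and $\Cab(\cA)\cong\CC(\Proj\cA)$ if it has enough projectives. Moreover $\Cab(\cA)\cong\Cab(\Ind\cA)$ for every $\cA$, and $\Cab(\Mod\fa)\cong\CC(\fa)$ for every small linear category $\fa$.
\item If $\cP$ is a basis of a ringed space $X$ with $H^n(U,\cO)=0$ for $U\in\cP$ and $n>0$, then $\CC(X)\cong\CC(\fu(\cP))$.
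\item If $\cP$ is a directed affine cover of a quasi-compact separated scheme $X$, then
\[
\CC(X)\cong\Cab(\Qch X)\cong\CC(\fu(\cP)).
\]
If $X$ is moreover noetherian, then $\CC(X)\cong\Cab(\coh X)$.
\item Let $k$ be a field. For a presheaf of algebras $\cO$ on a poset $\cP$, and for a separated scheme $X$ with diagonal $\Delta$, we have
\[
\CC(\fu(\cP))\simeq\RHom_{\cO^{\op}\otimes\cO}(\cO,\cO),\qquad
\CC(X)\simeq\RHom_{X\times X}(\cO_\Delta,\cO_\Delta).
\]
The right hand sides are the complexes of Gerstenhaber--Schack \cite{GS} and Swan \cite{Sw}.
\item For an open cover $X=U\cup V$ of a ringed space, the restriction maps fit in an exact triangle $\CC(X)\to\CC(U)\oplus\CC(V)\to\CC(U\cap V)\to$.
\item If $\cO$ is the constant sheaf $\underline{k}$, then $\CC(X)\simeq R\Gamma(X,\underline{k})$.
\end{enumerate}
\end{theorem}

In \cite{LV1}, parts (1) and (2) are proved in \S6 and the others in \S7. Our tool is Proposition \ref{dense}, which says that $\CC(\fb,M)\to\CC(\fu,M)$ is a quasi-isomorphism whenever $\fu\to\fb$ is dense for the bimodule $M$. The functor need not be full and $M$ need not be $\fb$. We shorten the original argument in four places.
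\begin{itemize}
\item Part (1) rests in \cite[\S5]{LV1} on a model structure for diagrams of complexes, functorial injective resolutions and a derived Gabriel--Popescu theorem. We use none of these. The truncation $\tau_{\le0}\eA$ is a non-full subcategory of $\eA$, and the classical Gabriel--Popescu theorem says that it is dense. Then two-out-of-three concludes (\S\ref{s-groth}).
\item Part (4) rests in \cite[\S\S7.5--7.7]{LV1} on an induction over covers and on descent for a stack of abelian categories, and \cite[Remark 7.7.4]{LV1} asks for a more direct proof. We compare $\fu(\cP)$ with $\Inj\Qch X$ in one step (\S\ref{s-qch}).
\item Part (5) rests in \cite{LV1} on the Special Cohomology Comparison Theorem of \cite{GS}. We observe instead that for a coinduced bimodule a single object of $\fu(\cP)$ is dense (\S\ref{s-gs}).
\item Part (6), which also uses descent in \cite{LV1}, comes here from a short exact sequence of coefficients (\S\ref{s-mv}).
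\end{itemize}

Much is borrowed. Proposition \ref{dense} is an application of a classical adjunction \cite[Ch.~IX]{CE}, and we claim no novelty for it. For fully faithful functors and $M=\fb$ it is \cite[Prop.~4.3.4]{LV1}, and for DG-localizations see \cite[Prop.~7.1]{GG}. A non-full instance is \cite[Lemma 5.4.2]{LV1}, which is obtained there as a consequence of the comparison with generators; we argue in the opposite direction. The terminology follows \cite[Ch.~5]{Kelly}. Corollary \ref{keller} is Keller's arrow category criterion \cite{Ke2}, in the ``censored'' form of \cite[\S4.3]{LV1}. The two computations in \S\ref{s-rhom}, the category of cones in \S\ref{s-ab}, the bimodule used for (3) and the neighbourhood of the diagonal used for (5) also come from \cite{LV1}. We include proofs of all of these.

Several parts of the theorem have been revisited in wider settings. The comparison theorem of \cite{GS} is extended to prestacks in \cite{LV3} by means of natural systems, and (6) is recovered in \cite{Lo2} from the theory of map-graded categories. For versions with t-structures of the derived Gabriel--Popescu theorem and of (1), see \cite{GR} and \cite[App.~C]{GLSV}. Descriptions of Hochschild cohomology through functor categories are given in \cite{KL,To}. We do not use these results.

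The definition of $\Cab$ is motivated in \cite[\S3]{LV1} by an obstruction theory, which is independent of Theorem \ref{main}. It is deduced there from the main results of \cite{LV2}, by an argument which is only sketched when $k$ is not a field. In \S\ref{s-def} we give this deduction in full. We do not reprove or simplify the results of \cite{LV2}.

\section{Preliminaries and conventions}

\subsection{DG-categories and bimodules}
We enlarge the universe whenever a category has to be made small. For DG-modules we refer to \cite{Ke1}. A module is \emph{cofibrant} if it is a retract of a semi-free one. Restriction along a quasi-equivalence is an equivalence of derived categories, so it preserves $\RHom$.

We write $\Hom_\fa$ for right modules and $\Hom_{\fa^{\op}}$ for left modules. An $\fa$-$\fb$-bimodule $M(B,A)$ is contravariant in $B\in\fb$ and covariant in $A\in\fa$. Two such bimodules $Q,M$ determine an $\fa$-bimodule and a $\fb$-bimodule by
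\begin{align*}
\Hom_\fb(Q,M)(A,A')&=\Hom_\fb(Q(-,A),M(-,A')),\\
\Hom_{\fa^{\op}}(Q,M)(B,B')&=\Hom_{\fa^{\op}}(Q(B',-),M(B,-)).
\end{align*}

A DG-category is \emph{$k$-cofibrant} if its Hom-complexes are cofibrant over $k$. Every DG-category $\fb$ has a \emph{resolution}, that is, a functor $\bar\fb\to\fb$ with $k$-cofibrant source which is the identity on objects and a surjective quasi-isomorphism on Hom-complexes. One may take a semi-free resolution \cite{Dr}. Full subcategories of $\fb$ are always resolved by the corresponding full subcategories of $\bar\fb$. Any DG-functor $\fu\to\fb$ lifts to $\bar\fu\to\bar\fb$ if we take for $\bar\fu$ a resolution of $\fu\times_\fb\bar\fb$.

\subsection{Hochschild complexes}
Let $\fb$ be $k$-cofibrant. Its bar resolution $P_\fb\to\fb$ is a cofibrant resolution of bimodules, and $\CC(\fb,M)=\Hom_{\fb\text{-}\fb}(P_\fb,M)$ is the product total complex with columns
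\begin{equation}\label{columns}
\prod_{B_0,\dots,B_p}\Hom_k\bigl(\fb(B_{p-1},B_p)\otimes\dots\otimes\fb(B_0,B_1),\,M(B_0,B_p)\bigr).
\end{equation}
The complex $\CC(\fb)=\CC(\fb,\fb)$ is a $B_\infty$-algebra. All we need to know about this structure is that restriction to a full subcategory respects it, which is clear from the defining formulas \cite{Ke2}.

Call a pair $(B,B')$ \emph{linked} if there is a chain $B=B_0,\dots,B_p=B'$, with $p\ge0$, in which no $\fb(B_{i-1},B_i)$ is acyclic. In $\fu(\cP)$ a linked pair $(U,V)$ satisfies $U\le V$.

\begin{lemmas}\label{vanish}
If $M(B,B')$ is acyclic for all linked pairs, then $\CC(\fb,M)$ is acyclic.
\end{lemmas}
\begin{proof}
Consider a factor of \eqref{columns}. Either some $\fb(B_{i-1},B_i)$ is acyclic, hence contractible, or $M(B_0,B_p)$ is acyclic. In both cases the factor is acyclic. Truncating by columns, we see that $\CC(\fb,M)$ is the limit of a tower of surjections between acyclic complexes.
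\end{proof}

\begin{lemmas}\label{adj}
Let $\fa,\fb$ be $k$-cofibrant and let $Q,M$ be $\fa$-$\fb$-bimodules with $Q$ cofibrant. Then
\[
\CC(\fa,\Hom_\fb(Q,M))\simeq\Hom_{\fa\text{-}\fb}(Q,M)\simeq\CC(\fb,\Hom_{\fa^{\op}}(Q,M)).
\]
\end{lemmas}
\begin{proof}
The maps $P_\fa\otimes_\fa Q\to Q\leftarrow Q\otimes_\fb P_\fb$ are quasi-isomorphisms of cofibrant bimodules, hence homotopy equivalences. Apply $\Hom_{\fa\text{-}\fb}(-,M)$ and the tensor-Hom adjunction.
\end{proof}

For general $\fb$ we put $\CC(\fb,M)=\CC(\bar\fb,M)$ and $\CC(\fb)=\CC(\bar\fb)$. The map $\CC(\fb)\to\CC(\fb,\fb)$ is a quasi-isomorphism by Lemma \ref{vanish}, and it commutes with restriction. For the independence of $\bar\fb$ see Remark \ref{invariance}.

\subsection{Two computations of $\RHom$}\label{s-rhom}
Let $\cC$ be an abelian category with enough injectives and put $\ii=\Inj\cC$.

\begin{lemmas}\label{yoneda}
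For a left exact functor $T:\cC\to\Mod k$ we have, naturally in $A\in\cC$,
\[
\RHom_{\ii^{\op}}(\Hom(A,-),T)\simeq RT(A).
\]
If $A$ is $T$-acyclic, then $t\mapsto(g\mapsto T(g)t)$ is a quasi-isomorphism from $T(A)$ to the left hand side.
\end{lemmas}
\begin{proof}
Let $A\to E$ be an injective resolution. Then $\Hom(E,-)$ resolves the left $\ii$-module $\Hom(A,-)$ by representable modules. By Yoneda's lemma the left hand side is $T(E)$, and the given map is $T(A)\to T(E)$.
\end{proof}

\begin{lemmas}\label{exact}
Let $\fg$ be a small linear category and let $\Gamma:\cC\to\Mod\fg$ have an exact left adjoint $L$. Let $E$ be a bounded below complex in $\ii$, and let $F$ be a complex for which $L\Gamma F\to F$ is invertible. Then $\Hom_\cC(F,E)\to\RHom_\fg(\Gamma F,\Gamma E)$ is a quasi-isomorphism.
\end{lemmas}
\begin{proof}
Since $L$ is exact, $\Gamma$ preserves injectives. So the target is $\Hom_\fg(\Gamma F,\Gamma E)=\Hom_\cC(L\Gamma F,E)$.
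\end{proof}

\section{Hochschild cohomology and dense functors}

\subsection{The density principle}
\begin{definitions}
Let $\varphi:\fu\to\fb$ be a DG-functor and let $M$ be a $\fb$-bimodule. The two actions on $M$ give maps
\begin{align}
M(B,B')&\lra\RHom_\fu(\fb(\varphi-,B),M(\varphi-,B')),\label{e-dense}\\
M(B,B')&\lra\RHom_{\fu^{\op}}(\fb(B',\varphi-),M(B,\varphi-)).\label{e-codense}
\end{align}
We call $\varphi$ \emph{dense for $M$} if \eqref{e-dense} is a quasi-isomorphism for all linked pairs $(B,B')$, and \emph{codense for $M$} if \eqref{e-codense} is. When $M=\fb$ we just say \emph{dense} and \emph{codense}.
\end{definitions}

\begin{propositions}\label{dense}
If $\varphi$ is dense or codense for $M$, then $\varphi^*:\CC(\fb,M)\to\CC(\fu,M)$ is a quasi-isomorphism.
\end{propositions}
\begin{proof}
Passing to resolutions does not affect the hypothesis, so let $\fu$ and $\fb$ be $k$-cofibrant. Consider the cofibrant bimodule
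\[
Q=\cone(\fb\otimes_\fu P_\fu\otimes_\fu\fb\lra P_\fb).
\]
Up to a shift, $\Hom_{\fb\text{-}\fb}(Q,M)$ is the cone of $\varphi^*$. By Lemma \ref{adj} it is quasi-isomorphic to $\CC(\fb,\Hom_\fb(Q,M))$.

Now $P_\fb(-,B)$ is a cofibrant resolution of the $\fb$-module $\fb(-,B)$, and $\fb(\varphi-,B)\otimes_\fu P_\fu$ is a cofibrant resolution of the $\fu$-module $\fb(\varphi-,B)$. Hence $\Hom_\fb(Q,M)(B,B')$ is quasi-isomorphic to a shift of the cone of \eqref{e-dense}. In the dense case we conclude by Lemma \ref{vanish}. The codense case is symmetric.
\end{proof}

\subsection{Comparing $B_\infty$-structures}
\begin{corollarys}\label{sandwich}
Let $\varphi:\fu\to\fb$ be dense or codense and let $\fa\subset\fb$ be a full subcategory containing its image. Then the $B_\infty$-map $\CC(\fb)\to\CC(\fa)$ is a quasi-isomorphism.
\end{corollarys}
\begin{proof}
The functor $\fu\to\fa$ inherits the hypothesis. So in
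\[
\CC(\fb)\lra\CC(\fa)\lra\CC(\fu,\fa)=\CC(\fu,\fb)
\]
both the second map and the composition are quasi-isomorphisms.
\end{proof}

\begin{corollarys}\label{keller}
Let $T$ be a $\fv$-$\fu$-bimodule such that
\begin{align*}
\lambda:\fv(V,V')&\lra\RHom_\fu(T(-,V),T(-,V')),\\
\omega:\fu(U,U')&\lra\RHom_{\fv^{\op}}(T(U',-),T(U,-))
\end{align*}
are quasi-isomorphisms for all linked pairs. Then $\CC(\fu)\cong\CC(\fv)$.
\end{corollarys}
\begin{proof}
Form $\fb$ from the disjoint union of $\fu$ and $\fv$ by putting $\fb(U,V)=T(U,V)$ and $\fb(V,U)=0$. We claim that $\fu$ is dense in $\fb$. Let $(B,B')$ be linked. If $B\in\fu$, then \eqref{e-dense} is a quasi-isomorphism by Yoneda's lemma. Otherwise $(B,B')$ is a linked pair of $\fv$, and \eqref{e-dense} is $\lambda$. Symmetrically $\fv$ is codense in $\fb$. Now apply Corollary \ref{sandwich} twice.
\end{proof}

\begin{remarks}\label{invariance}
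If $\varphi:\fu\to\fv$ is a quasi-equivalence of $k$-cofibrant categories, the corollary applies to $T=\fv(\varphi-,-)$, and the category $\fb$ in its proof is already $k$-cofibrant. Two resolutions of a DG-category both receive a quasi-equivalence from a resolution of their fibre product. Hence, up to $\cong$, the Hochschild complex is independent of the resolution and invariant under quasi-equivalences.
\end{remarks}

\section{Hochschild cohomology of abelian categories}

\subsection{Grothendieck categories}\label{s-groth}
For a linear category $\ii$ we denote by $C^+(\ii)$ and $C^-(\ii)$ the DG-categories of bounded below and bounded above complexes.

\begin{lemmas}\label{complexes}
An additive category $\ii$ is codense in $C^+(\ii)$ and dense in $C^-(\ii)$.
\end{lemmas}
\begin{proof}
For $E\in C^+(\ii)$ the left $\ii$-module $\Hom(E,-)$ is a bounded above complex of representables, so it is cofibrant. Hence \eqref{e-codense} is the Yoneda isomorphism
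\[
\Hom(F,E)\lra\Hom_{\ii^{\op}}(\Hom(E,-),\Hom(F,-)).
\]
The second statement is dual.
\end{proof}

Let $\cC$ be a Grothendieck category and let $\fg$ be a small full subcategory whose objects generate $\cC$. The Gabriel--Popescu theorem \cite{PG} (see \cite{Ku} for several generators) states that the functor $\Gamma:\cC\to\Mod\fg$, $F\mapsto\Hom(-,F)$, is fully faithful and has an exact left adjoint.

\begin{theorems}\label{groth}
Put $\fd=C^+(\Inj\cC)$. Let $\fa\subset\fd$ be a full subcategory which contains an injective resolution $E_U$ of each $U\in\fg$. Then the restriction maps
\[
\CC(\Inj\cC)\longleftarrow\CC(\fd)\lra\CC(\fa)
\]
are quasi-isomorphisms.
\end{theorems}
\begin{proof}
For the left map use Lemma \ref{complexes} and Corollary \ref{sandwich}. For the right map let $\fu$ be the DG-category with the objects of $\fg$ and with
\[
\fu(U,V)=\tau_{\le0}\Hom(E_U,E_V).
\]
Thus we keep the morphisms of negative degree and the closed morphisms of degree zero. By Corollary \ref{sandwich} it is enough to show that the functor $\fu\to\fd$, $U\mapsto E_U$, is dense.

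As there are no negative Ext groups, $H^0:\fu\to\fg$ is a quasi-equivalence. For $F\in\fd$, composition with $U\to E_U$ is a quasi-isomorphism
\[
\Hom(E_U,F)\lra\Hom(U,F)=(\Gamma F)(U).
\]
It is natural in $F$. It is also $\fu$-linear, because a morphism $E_U\to E_V$ of negative degree vanishes on $U\subset E_U^0$. Therefore \eqref{e-dense} is identified with the map $\Hom(F,F')\to\RHom_\fg(\Gamma F,\Gamma F')$, which is a quasi-isomorphism by Lemma \ref{exact}.
\end{proof}

\subsection{Small abelian categories}\label{s-ab}
We use two standard facts about a small abelian category $\cA$. The category $\Ind\cA$ is a Grothendieck category generated by $\cA$, and $D^b(\cA)\to D^b_\cA(\Ind\cA)$ is an equivalence \cite[\S8.6, Thm.~15.3.1]{KS}. So we may identify $H^0(\eD)$ with $D^b(\cA)$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Theorem \ref{groth} with $\cC=\Ind\cA$ and $\fg=\cA$ gives
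\[
\Cab(\cA)\cong\CC(\eA)\cong\CC(\eD).
\]

Next we relate $\eD$ to the other usual models of $D^b(\cA)$. Let $\fk$ be a full DG-category of complexes over $\cA$ with bounded cohomology. For $C\in\fk$ choose a quasi-isomorphism $\epsilon_C:C\to E_C$ with $E_C\in\eD$. Let $\fc$ have the objects of $\fk$, and as morphisms the graded maps $\cone\epsilon_C\to\cone\epsilon_{C'}$ which send $E_C$ into $E_{C'}$. There are projections
\[
\fk\xleftarrow{\ \pi\ }\fc\xrightarrow{\ \rho\ }\eD.
\]
On Hom-complexes $\pi$ is surjective, with acyclic kernel $\Hom(\cone\epsilon_C,E_{C'})$. So $\pi$ is a quasi-equivalence, and the diagram induces the canonical functor $H^0(\fk)\to D^b(\cA)$.

If $\fk$ consists of the bounded complexes, this functor is the Verdier quotient by the acyclic ones. The diagram is then by definition a DG-quotient \cite[\S1.2]{Dr}, which proves (1).

If $\cA$ has enough injectives, let $\fk$ consist of the complexes in $C^+(\Inj\cA)$ with bounded cohomology. Then $\rho$ is a quasi-equivalence as well. With Lemma \ref{complexes} and Corollary \ref{sandwich} we obtain $\CC(\eD)\cong\CC(\fk)\cong\CC(\Inj\cA)$. For projectives use $C^-(\Proj\cA)$ in the same way.

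The statement for injectives, applied to $\Ind\cA$, gives $\Cab(\Ind\cA)\cong\Cab(\cA)$. The statement for projectives gives $\Cab(\Mod\fa)\cong\CC(\Proj\Mod\fa)\cong\CC(\fa)$. Indeed $\fa$ is dense in $\Proj\Mod\fa$, because $\RHom_\fa=\Hom_\fa$ on projectives.
\end{proof}

\section{Hochschild cohomology of ringed spaces and schemes}

In this section $(X,\cO)$ is a ringed space and $\ii=\Inj\Mod X$. By Theorem \ref{main}(2) we may identify $\CC(X)$ with $\CC(\ii)$. For an open $U$ and a sheaf $F$, we write $F_U$ for the extension by zero of $F|_U$.

\subsection{Sections over a directed cover}
Let $\cP$ be a directed cover and let $\Gamma_\cP:\Mod X\to\Mod\fu(\cP)$ send $F$ to the presheaf $U\mapsto F(U)=\Hom(\cO_U,F)$.

\begin{lemmas}\label{cover}
Let $F,G\in\Mod X$, with $H^n(U,G)=0$ for $U\in\cP$ and $n>0$. Assume that $\cP$ is a basis, or else that $X$ is a scheme, $\cP$ consists of affines and $F$ is quasi-coherent. Then $\Gamma_\cP$ induces
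\[
\RHom_X(F,G)\simeq\RHom_{\fu(\cP)}(\Gamma_\cP F,\Gamma_\cP G).
\]
\end{lemmas}
\begin{proof}
The left adjoint $L$ of $\Gamma_\cP$ is the tensor product with $U\mapsto\cO_U$. Applying the adjunction to skyscraper sheaves at $x$, we find that its stalks are the filtered colimits
\[
(LN)_x=\varinjlim_{U\in\cP_x}N(U)\otimes_{\cO(U)}\cO_x.
\]
For a basis this equals $\varinjlim N(U)$. In the affine case $\cO_x$ is flat over $\cO(U)$, and $F(U)\otimes_{\cO(U)}\cO_x=F_x$. So in both cases $L$ is exact and $L\Gamma_\cP F=F$. If $G\to E$ is an injective resolution, then $\Gamma_\cP G\to\Gamma_\cP E$ is a quasi-isomorphism by hypothesis, and Lemma \ref{exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We apply Corollary \ref{keller} to the $\ii$-$\fu(\cP)$-bimodule $T(U,I)=I(U)$. The condition on $\lambda$ is Lemma \ref{cover}. The condition on $\omega$ is that
\[
\cO(U)\lra\RHom_{\ii^{\op}}(\Hom(\cO_V,-),\Gamma(U,-))
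\]
be a quasi-isomorphism for $U\subset V$ in $\cP$. This is Lemma \ref{yoneda}, since $\cO_V|_U=\cO|_U$ has no higher cohomology.
\end{proof}

\subsection{Quasi-coherent sheaves}\label{s-qch}
Let $X$ be a quasi-compact separated scheme and put $\fq=\Inj\Qch X$. The inclusion $j:V\to X$ of an affine open is an affine morphism. The functor $j_*:\Qch V\to\Qch X$ is fully faithful and has an exact left adjoint, so it identifies $\Inj\Qch V$ with a full subcategory $\fq_V$ of $\fq$. Using a finite affine cover, we can embed any quasi-coherent sheaf in a finite sum of objects of the categories $\fq_V$.

\begin{lemmas}\label{qinj}
For $F\in\Qch X$, $I\in\fq$ and $n>0$, the group $\Ext^n_X(F,I)$, computed in $\Mod X$, is zero.
\end{lemmas}
\begin{proof}
The embedding just described splits for $I$, so we may assume $I=j_*J$ with $J\in\Inj\Qch V$. As $j$ is affine we have $Rj_*J=j_*J$. Hence
\[
\Ext^n_X(F,I)=\Ext^n_V(F|_V,J)=\Ext^n_{\cO(V)}(F(V),J(V))=0,
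\]
where the second step is Lemma \ref{cover} for the cover $\{V\}$ of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
We apply Corollary \ref{keller} to the $\fq$-$\fu(\cP)$-bimodule $T(U,I)=I(U)$. The condition on $\lambda$ follows from Lemmas \ref{cover} and \ref{qinj}.

For $\omega$, fix $U\subset V$ in $\cP$. The functor $\Gamma(V,-)$ need not be representable on $\Qch X$, but it is representable on $\Qch V$, so we restrict to $\fq_V$. The restriction $D(\fq^{\op})\to D(\fq_V^{\op})$ has a right adjoint, which sends $N$ to the module $I\mapsto\RHom_{\fq_V^{\op}}(\fq(I,-),N)$. On $\fq_V$ we have $\fq(I,-)=\Hom_V(I|_V,-)$. So the unit of the adjunction at the module $\Gamma(U,-)$ is given by
\[
\Gamma(U,I)\lra\RHom_{\fq_V^{\op}}(\Hom_V(I|_V,-),\Gamma(U,-)).
\]
This is a quasi-isomorphism by Lemma \ref{yoneda}, because $\Gamma(U,-)$ is exact on $\Qch V$. By adjunction and the same lemma,
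\[
\RHom_{\fq^{\op}}(\Gamma(V,-),\Gamma(U,-))\simeq\RHom_{\fq_V^{\op}}(\Hom_V(\cO|_V,-),\Gamma(U,-))\simeq\cO(U).
\]
The transformation $\omega(f):s\mapsto s|_Uf$ corresponds here to $f$. So $\omega$ is a quasi-isomorphism.

We have shown that $\Cab(\Qch X)\cong\CC(\fq)\cong\CC(\fu(\cP))$ for every directed affine cover $\cP$. When $\cP$ consists of all affine opens, $\CC(\fu(\cP))\cong\CC(X)$ by (3). Finally, if $X$ is noetherian then $\Qch X=\Ind\coh X$, so that $\Cab(\coh X)\cong\CC(\fq)$.
\end{proof}

\subsection{The definitions of Gerstenhaber--Schack and Swan}\label{s-gs}
Here $k$ is a field.

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $\cO$ be a presheaf of algebras on a poset $\cP$ and put $\fu=\fu(\cP)$. A presheaf $N$ of $\cO$-bimodules defines a $\fu$-bimodule $N^!$, where $N^!(U,V)$ is $N(U)$ for $U\le V$ and zero otherwise. We have $\cO^!=\fu$, and the functor $N\mapsto\CC(\fu,N^!)$ is exact and preserves products. A $0$-cocycle is a family of central elements $n_U\in N(U)$ compatible with restriction. In other words
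\[
H^0\CC(\fu,N^!)=\Hom_{\cO^{\op}\otimes\cO}(\cO,N).
\]

Let $W\in\cP$ and let $J$ be an injective $\cO(W)$-bimodule. Define a presheaf $J_W$ by $J_W(U)=J$ for $W\le U$ and $J_W(U)=0$ otherwise. Since $\Hom(N,J_W)=\Hom(N(W),J)$, these presheaves are injective, and every $N$ embeds in a product of them.

The full subcategory $\{W\}$ of $\fu$ is dense for $J_W^!$. Indeed, for $U\le V$ the map \eqref{e-dense} is $J\to\RHom_{\cO(W)}(\cO(W),J)$ if $W\le U$, and $0\to0$ if not. By Proposition \ref{dense} we get $\CC(\fu,J_W^!)\simeq\CC(\cO(W),J)$, which has cohomology only in degree zero. If $\cO\to N^\bullet$ is a resolution by products of presheaves $J_W$, we thus have quasi-isomorphisms
\[
\CC(\fu)\lra\operatorname{Tot}\CC(\fu,(N^\bullet)^!)\longleftarrow\Hom_{\cO^{\op}\otimes\cO}(\cO,N^\bullet).
\]
This proves the first formula.

Now let $X$ be a separated scheme and let $\cP$ consist of its affine opens. As $\cP$ is closed under intersection, the sets $U\times U$ form a directed affine cover of an open neighbourhood $Y$ of the closed set $\Delta$. The sheaf $\cO_\Delta$ is the extension by zero of its restriction to $Y$. So Lemma \ref{cover} gives
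\[
\RHom_{X\times X}(\cO_\Delta,\cO_\Delta)\simeq\RHom_Y(\cO_\Delta,\cO_\Delta)\simeq\RHom_{\cO|_\cP\otimes\cO|_\cP}(\cO|_\cP,\cO|_\cP).
\]
The last complex is $\CC(X)$, by the first formula and (3).
\end{proof}

\subsection{Mayer--Vietoris}\label{s-mv}
Let $X$ be any ringed space again. For an open $j:W\to X$, the functor $j_*$ is fully faithful and preserves injectives. Let $\ii_W\subset\ii$ be the essential image of $\Inj\Mod W$. Then $\CC(W)=\CC(\ii_W)$, and the restriction maps in Theorem \ref{main}(6) are by definition induced by the inclusions $\ii_{W'}\subset\ii_W$ for $W'\subset W$.

\begin{proof}[Proof of Theorem \ref{main}(6)]
Consider the $\ii$-bimodules
\[
M_W(I,J)=\Hom_W(I|_W,J|_W)=\Hom_X(I_W,J).
\]
The sequence $0\to I_{U\cap V}\to I_U\oplus I_V\to I\to0$ is exact and $J$ is injective. Since the Hom-complexes of $\bar\ii$ have projective terms, we get an exact sequence
\[
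0\to\CC(\ii,M_X)\to\CC(\ii,M_U)\oplus\CC(\ii,M_V)\to\CC(\ii,M_{U\cap V})\to0.
\]

The subcategory $\ii_W$ is codense for $M_W$. Indeed, for $J\in\ii$ the sheaf $J'=j_*(J|_W)$ lies in $\ii_W$ and represents the left $\ii_W$-module $\ii(J,-)$. So \eqref{e-codense} is the map $M_W(I,J)\to M_W(I,J')$, which is bijective. On $\ii_W$ the bimodule $M_W$ is $\ii_W$ itself. Hence restriction is a quasi-isomorphism $\CC(\ii,M_W)\to\CC(\ii_W,\ii_W)$. These quasi-isomorphisms commute strictly with the maps attached to inclusions $W'\subset W$, so the exact sequence yields the required triangle.
\end{proof}

\begin{remarks}
Choose $\bar\ii$ in degrees $\le0$. Then $W\mapsto\CC(\ii,M_W)$ is a non-negatively graded complex of flabby sheaves, since each $W\mapsto M_W(I,J)$ is a flabby sheaf. So every ringed space has a spectral sequence $H^p(X,\mathcal{H}^q)\Rightarrow H^{p+q}\CC(X)$, where $\mathcal{H}^q$ is the sheafification of $W\mapsto H^q\CC(W)$. For quasi-compact schemes over a field such a sequence is constructed in \cite{Lo1}, which also announces a proof of the general case by hypercoverings.
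\end{remarks}

\subsection{Constantly ringed spaces}
\begin{proof}[Proof of Theorem \ref{main}(7)]
Let $\fu$ be the category attached to the constant presheaf $k$ on the poset of all opens of $X$. It is $k$-cofibrant, and $\Mod\fu$ is the category of presheaves. Let $Q$ be a cofibrant resolution of the $\bar\ii$-$\fu$-bimodule $T(U,I)=I(U)$. Sheafification is exact, so $\bar\ii\to\Hom_\fu(Q,T)$ is a quasi-isomorphism by Lemma \ref{exact}. Then Lemma \ref{adj} gives
\[
\CC(X)\simeq\CC(\fu,M),\qquad M=\Hom_{\bar\ii^{\op}}(Q,T).
\]
By Lemma \ref{yoneda} we have $M(U,V)\simeq R\Gamma(U,\underline{k}_V)$, naturally in $V$. For $U\subset V$ the map $M(U,V)\to M(U,X)$ is therefore a quasi-isomorphism. This says that the full subcategory $\{X\}$ is codense for $M$. Hence
\[
\CC(\fu,M)\simeq\CC(k,M(X,X))\simeq R\Gamma(X,\underline{k}).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

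\section{A complement on deformation theory}\label{s-def}

Let $l'\to l\to k$ be surjections of coherent rings with finitely generated nilpotent kernels, and assume that $\ker(l'\to k)$ annihilates $I=\ker(l'\to l)$. Let $\cA$ be a flat abelian category and $\cB$ a flat $l$-deformation of $\cA$, in the sense of \cite{LV2}. Put $\ii=\Inj\Ind\cA$ and $\fv=\Inj\Ind\cB$. A \emph{lift} of $\fv$ is an $l'$-linear category $\fv'$ with flat Hom-modules, together with an isomorphism $l\otimes_{l'}\fv'\to\fv$.

We take from \cite[Thms.~8.8, 8.17, B.4]{LV2} the same input as \cite{LV1} does. The Hom-modules of $\fv$ are $l$-flat, the category $k\otimes_l\fv$ is equivalent to $\ii$, and the equivalence classes of flat $l'$-deformations of $\cB$ correspond bijectively to the isomorphism classes of lifts of $\fv$.

\begin{proposition}
There is a class in $H^3\CC(\ii,I\otimes\ii)$ which vanishes if and only if $\cB$ has a flat $l'$-deformation. In that case the equivalence classes of such deformations form a torsor under $H^2\CC(\ii,I\otimes\ii)$.
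\end{proposition}

This is \cite[Thm.~3.1]{LV1}. The coefficients there are obtained by extending $I\otimes\cA$ to ind-objects. On $\ii$ this gives $I\otimes\ii$: as $I$ is finitely presented, for injective $J$ the functor $I\otimes\Hom(-,J)=\Hom(\Hom_k(I,-),J)$ turns filtered colimits into limits.

\begin{proof}
Put $M=I\otimes_l\fv$. By the local criterion for flatness, an $l'$-linear category $\fv'$ reducing to $\fv$ is a lift if and only if $M\to I\fv'$ is bijective.

Choose a semi-free resolution $(F,d)\to\fv$ over $l$ in degrees $\le0$. Let $F'$ be the free graded $l'$-linear category on the same generators, and let $G$ be its quotient by the kernel of $IF'=I\otimes_lF\to M$. This is a square zero extension
\[
0\lra M\lra G\lra F\lra0,
\]
with $M=IG$ in degree zero. Let $\Der^n$ be the module of $l$-linear derivations $F\to M$ of degree $n$, with differential $\theta\mapsto\theta d$. Let $S$ be the set of $l'$-linear derivations of $G$ of degree one which induce $d$. It is non-empty, since $d$ can be lifted on generators, and it is a torsor under $\Der^1$.

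If $D\in S$ and $D^2=0$, then $H^0(G,D)$ is an extension of $\fv$ by $M$, hence a lift, and $(G,D)=F\times_\fv H^0(G,D)$. Conversely, given a lift $\fv'$, a choice of preimages of the generators identifies $F\times_\fv\fv'$ with $G$ as a graded category over $F$. So isomorphism classes of lifts correspond to solutions of $D^2=0$ in $S$, up to automorphisms of $G$ over $F$. These automorphisms are the maps $1+\eta$ with $\eta\in\Der^0$.

Every $D\in S$ vanishes on $M$ for degree reasons. Hence $D^2\in\Der^2$ is a cocycle, and for $\theta\in\Der^1$ we have
\[
(D+\theta)^2=D^2+\theta d,\qquad(1+\eta)D(1+\eta)^{-1}=D+\eta d.
\]
Thus the obstruction is $[D^2]\in H^2\Der$. If it vanishes, the classes of lifts form a torsor under $H^1\Der$.

Finally, by flatness $\fu=k\otimes_lF$ is a semi-free resolution of $k\otimes_l\fv$. The kernel $\Omega$ of the multiplication $\bigoplus_U\fu(U,-)\otimes\fu(-,U)\to\fu$ is a semi-free bimodule with $\Hom_{\fu\text{-}\fu}(\Omega,M)=\Der$. This gives an exact triangle
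\[
\CC(\fu,M)\lra\prod_UM(U,U)\lra\Der\lra
\]
whose middle term is in degree zero. So $H^n\Der=H^{n+1}\CC(\ii,I\otimes\ii)$ for $n\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem{GG} Y. Gao and Z. Gao, \emph{Koszul duality for boundary categories}, arXiv:2611.02080.

\bibitem{GLSV} F. Genovese, W. Lowen, J. Symons and M. Van den Bergh, \emph{Deformations of triangulated categories with t-structures via derived injectives}, arXiv:2411.15359.

\bibitem{GR} F. Genovese and J. Ramos Gonz\'alez, \emph{A derived Gabriel--Popescu theorem for t-structures via derived injectives}, arXiv:2105.02561.

\bibitem{GS} M. Gerstenhaber and S. D. Schack, \emph{The cohomology of presheaves of algebras. I. Presheaves over a partially ordered set}, Trans. Amer. Math. Soc. \textbf{310} (1988), 135--165.

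\bibitem{KL} D. Kaledin and W. Lowen, \emph{Cohomology of exact categories and (non-)additive sheaves}, arXiv:1102.5756.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem{Ke1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Ke2} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{Kelly} G. M. Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

\bibitem{Ku} N. J. Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra. I}, Amer. J. Math. \textbf{116} (1994), 327--360.

\bibitem{Lo1} W. Lowen, \emph{A sheaf of Hochschild complexes on quasi-compact opens}, arXiv:0707.2605.

\bibitem{Lo2} W. Lowen, \emph{Hochschild cohomology with support}, arXiv:1304.7466.

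\bibitem{LV1} W. Lowen and M. Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221. Numbering as in arXiv:math/0405227.

\bibitem{LV2} W. Lowen and M. Van den Bergh, \emph{Deformation theory of abelian categories}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5441--5483. Numbering as quoted in \cite{LV1}.

\bibitem{LV3} W. Lowen and M. Van den Bergh, \emph{A Hochschild cohomology comparison theorem for prestacks}, Trans. Amer. Math. Soc. \textbf{363} (2011), 969--986.

\bibitem{PG} N. Popesco and P. Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4188--4190.

\bibitem{Sw} R. G. Swan, \emph{Hochschild cohomology of quasiprojective schemes}, J. Pure Appl. Algebra \textbf{110} (1996), 57--80.

\bibitem{To} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

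\end{thebibliography}

\end{document}
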